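\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,url}
\usepackage{fullpage}
\usepackage{microtype}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ok}{\mathcal{O}_K}
\newcommand{\Ohat}{\widehat{\mathcal{O}}_K}
\newcommand{\T}{\mathscr{G}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Torsion of CM elliptic curves in odd degree: a short proof}
\author{Claude}
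\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $d$, the Strong Odd Degree Theorem of Bourdon and Pollack lists the torsion subgroups of CM elliptic curves over number fields of degree $d$. We give a short proof. If the ground field $F$ does not contain the CM field $K$, then every Galois automorphism over $FK$ acts on the torsion points with trace $2$ and determinant $1$ modulo $\#E(F)[\tors]$. These congruences define a class field of $K$ that does not depend on the endomorphism ring of $E$. Its degree is the number in the theorem, and its real subfield carries a curve with the required torsion. The argument has no case distinctions on the conductor, no isogenies and no machine computation, and it reproves the earlier classification of the possible groups along the way.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T_{\CM}(d)$ for the set of isomorphism classes of groups $E(F)[\tors]$, as $F$ runs over the number fields of degree $d$ and $E_{/F}$ over the elliptic curves with complex multiplication (CM). Without the CM hypothesis, the corresponding set is finite by Merel's theorem \cite{merel}, but it has been found only for a few small $d$. In the CM case, Olson \cite{olson} treated $d=1$. Aoki \cite{aoki95} placed strong restrictions on the groups that can occur when $d$ is odd, and the Odd Degree Theorem of Bourdon, Clark, and Stankewicz \cite{BCS} identifies the union of the sets $\T_{\CM}(d)$ over all odd $d$. Bourdon and Pollack then determined each of these sets.

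To state their result, let $\ell\equiv 3\pmod 4$ be prime, let $n\in\Z^+$, and put
\[
g(\ell,n)=h_{\Q(\sqrt{-\ell})}\cdot\frac{\ell-1}{2}\cdot\ell^{\delta},
\qquad
\delta=\begin{cases}
\lfloor 3n/2\rfloor-1 & \text{if } \ell>3,\\
\max\{\lfloor 3n/2\rfloor-2,\,0\} & \text{if } \ell=3,
\end{cases}
\]
where $h_K$ is the class number of $K$.

\begin{thm}[Strong Odd Degree Theorem, {\cite[Theorem 1.2]{BP}}]\label{thm:main}
Let $d$ be an odd positive integer. Then $\T_{\CM}(d)$ consists of exactly the following groups, in which $\ell$ is prime and $n\in\Z^+$:
\begin{enumerate}
\item the trivial group, $\Z/2\Z$, $\Z/3\Z$, $\Z/4\Z$, $\Z/6\Z$, and $\Z/2\Z\oplus\Z/2\Z$;
\item $\Z/\ell^n\Z$, where $\ell\equiv 3\pmod 8$ and $g(\ell,n)\mid d$;
\item $\Z/2\ell^n\Z$, where either
\begin{enumerate}
\item[a.] $\ell\equiv 3\pmod 8$ and $3g(\ell,n)\mid d$, or
\item[b.] $\ell\equiv 7\pmod 8$ and $g(\ell,n)\mid d$.
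\end{enumerate}
\end{enumerate}
\end{thm}

The proof in \cite{BP} starts from the Odd Degree Theorem and from the description of Galois images over real fields in \cite{BCS}. For the divisibility, it separates large and small conductors of $\End E$, passes by an isogeny to the maximal order, and compares ring class, ray class, and cyclotomic fields. For existence, it uses Kwon's classification of cyclic isogenies \cite{kwon} and a twisting theorem. The groups $\Z/(2\cdot 3^n)\Z$ need a further division into cases, two of which are settled by computer.

Later work gives other routes to these degrees. Bourdon and Clark \cite{BC1,BC2} computed the least degree of an $\OO$-CM point on $X_1(N)$ for each order $\OO$, and Bourdon, Ryalls, and Watson \cite{BRW} minimized over the orders of a fixed field when $N$ is a prime power. Clark \cite[\S10]{clark} derived a refined form of Theorem \ref{thm:main}, for points on modular curves, from the action of complex conjugation on isogeny volcanoes; see also \cite{CS}. These methods work one order at a time. They therefore tell us which orders occur, a question we do not address.

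Our purpose is to show that Theorem \ref{thm:main} needs none of this analysis. It is replaced by the following elementary statement, in which the order plays no part. We regard number fields as subfields of $\C$, and we write
\[
\rho\colon \Aut(\C/F)\longrightarrow \GL_2(\widehat{\Z})
\]
for the action on $E(\C)[\tors]\cong(\Q/\Z)^2$.

\begin{thm}\label{thm:cong}
Let $E$ be an elliptic curve over a number field $F$, with CM by an order in $K$. Suppose $K\not\subset F$, and put $N=\#E(F)[\tors]$. Let $\sigma\in\Aut(\C/F)$.
\begin{enumerate}
\item If $\sigma$ is nontrivial on $K$, then $\tr\rho(\sigma)=0$.
\item If $\sigma$ is trivial on $K$, then $\tr\rho(\sigma)\equiv 2$ and $\det\rho(\sigma)\equiv 1\pmod N$.
\end{enumerate}
\end{thm}

The exponent $\lfloor 3n/2\rfloor$ is already visible here. If $\ell^n\mid N$ and $\sigma$ acts $\ell$-adically as $x+y\sqrt{-\ell}$, then part (2) says that $x\equiv 1\pmod{\ell^n}$ and $y\equiv 0\pmod{\ell^{\lfloor n/2\rfloor}}$. The main theorem of complex multiplication turns this into a divisibility for $[F:\Q]$. Applied to one explicit torsion point, the same theorem shows that the divisibility is sharp. The factor $3$ in (3a) and the exceptional behavior of $\ell=3$ come out of the same index computation. We use only textbook results, and none from \cite{BP} or \cite{BCS}.

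Several of the ingredients have earlier sources. Theorem \ref{thm:cong}(1) is the Galois form of the count $\#E(\F_p)=p+1$ at inert primes, the classical means of bounding CM torsion over $\Q$ (see \cite[Chapter V]{knapp}). The determinant congruence says that $FK$ contains the $N$th roots of unity. This is a form of a theorem of Aoki \cite{aoki95,aoki06}, related to the ``real cyclotomy'' of \cite{BCS}, and its use in odd degree is also due to Aoki (see the account in \cite[\S1.2]{BCS}). The idelic main theorem was applied to torsion bounds by Silverberg \cite{silverberg} and by Aoki. Our examples have CM by the same orders as those of \cite{BP}, and the passage to multiples of the least degree follows \cite[Theorem 2.1]{BCS}. The simplification comes from using the trace congruence together with the determinant congruence, since the two together determine the least degree exactly.

\section{A congruence for the Galois action:\\ Proof of Theorem \ref{thm:cong}}

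By the Smith normal form, a $2\times 2$ matrix $A$ over $\Z_p$ either has determinant $0$ or has a kernel of order $p^{v_p(\det A)}$ on $(\Q_p/\Z_p)^2$. The matrix $\rho(\sigma)-1$ kills $E(F)[\tors]$. Working at each prime $p$, we find that
\begin{equation}\label{eq:det}
1-\tr\rho(\sigma)+\det\rho(\sigma)=\det(\rho(\sigma)-1)\equiv 0\pmod N
\end{equation}
for every $\sigma\in\Aut(\C/F)$.

Embed $\End E$ in $K$ through its action on an $F$-rational invariant differential. This embedding commutes with $\Aut(\C/F)$. Choose a nonzero $\alpha\in\End E$ with $\overline{\alpha}=-\alpha$. If $\sigma$ is nontrivial on $K$, then $\rho(\sigma)\alpha=-\alpha\rho(\sigma)$. So $\rho(\sigma)$ is conjugate to its negative over every $\Q_p$, which proves (1).

For these $\sigma$, congruence \eqref{eq:det} gives $\det\rho(\sigma)\equiv-1\pmod N$. Since $K\not\subset F$, any $\sigma$ that is trivial on $K$ is a product of two that are not. Its determinant is therefore $1$ modulo $N$, and then \eqref{eq:det} shows that its trace is $2$ modulo $N$. \qed

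\section{Torsion in odd degrees:\\ Proof of Theorem \ref{thm:main}}

\subsection{Background}
Let $K$ be an imaginary quadratic field, and let $w_K=\#\Ok^\times$. A subscript $p$ on $K$, $\Ok$, or a lattice means tensor product with $\Z_p$, and a hat means tensor product with $\widehat\Z$. Thus $\widehat K^\times$ is the group of finite ideles. We write $\Tr u=u+\overline u$ and $\Nm u=u\overline u$.

Let $r\colon\widehat K^\times\to\Gal(K^{\ab}/K)$ be given by $r(s)=[s,K]^{-1}$, where $[s,K]$ is the Artin symbol. Since $K$ has no real place, class field theory (see \cite[\S5.2]{shimura}) says that $r$ is surjective and trivial on $K^\times$. Moreover, each open subgroup $U\subset\Ohat^\times$ has a \emph{class field} $L$, which satisfies $r(U)=\Gal(K^{\ab}/L)$ and
\begin{equation}\label{eq:cft}
[L:K]=[\widehat K^\times:K^\times U]=h_K\cdot[\Ohat^\times:\Ok^\times U].
\end{equation}

For a lattice $\Lambda\subset K$ and $s\in\widehat K^\times$, let $s\Lambda$ be the lattice with $(s\Lambda)_p=s_p\Lambda_p$ for all $p$. Componentwise multiplication by $s$ maps $K/\Lambda=\bigoplus_p K_p/\Lambda_p$ isomorphically onto $K/s\Lambda$. In the next statement, $\Lambda$ may have any order of $K$ as its ring of multipliers.

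\begin{thm}[Main theorem of complex multiplication, {\cite[Theorem 5.4]{shimura}}]\label{thm:CM}
Let $\Lambda\subset K$ be a lattice, and let $\xi\colon\C/\Lambda\to E(\C)$ be an isomorphism onto an elliptic curve. Suppose $\sigma\in\Aut(\C/K)$ acts on $K^{\ab}$ as $r(s)$. Then there is an isomorphism $\xi'\colon\C/s\Lambda\to E^\sigma(\C)$ such that
\[
\xi(z)^\sigma=\xi'(sz)\qquad\text{for all } z\in K/\Lambda.
\]
\end{thm}

We record a standard consequence.

\begin{lemma}\label{lem:unit}
Let $E_{/F}$ have CM by an order in $K$, and let $\sigma\in\Aut(\C/FK)$. There is a $u\in\Ohat^\times$ with
\[
\sigma|_{K^{\ab}}=r(u),\qquad \tr\rho(\sigma)=\Tr u,\qquad \det\rho(\sigma)=\Nm u.
\]
\end{lemma}

\begin{proof}
Choose $\Lambda$, $\xi$, $s$, and $\xi'$ as in Theorem \ref{thm:CM}. Since $E^\sigma=E$, the isomorphism $\xi^{-1}\xi'\colon\C/s\Lambda\to\C/\Lambda$ is multiplication by some $\lambda\in K^\times$. Put $u=\lambda s$, so that $r(u)=r(s)$. As $u\Lambda=\Lambda$, both $u$ and $u^{-1}$ are integral. Finally, $\xi(z)^\sigma=\xi(uz)$, so $\rho(\sigma)$ is the matrix of multiplication by $u$.
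\end{proof}

We also need the Tate normal form (see \cite{kubert}). If $P$ is a point of order at least $4$ on a complex elliptic curve $E$, there is a \emph{unique} $(b,c)\in\C^2$ for which $(E,P)$ is isomorphic to the curve
\[
E_{b,c}\colon\ y^2+(1-c)xy-by=x^3-bx^2
\]
with the point $(0,0)$. Indeed, one moves $P$ to the origin, makes its tangent horizontal, and rescales so that $a_2=a_3$. These steps leave no freedom in the Weierstrass coordinates.

\subsection{Torsion in the least possible degree}
We first find the candidate groups, recovering the restrictions of \cite{aoki95} and \cite{BCS}.

\begin{lemma}\label{lem:shape}
Let $F$ have odd degree, let $E_{/F}$ have CM by an order in $K$, and suppose that $N=\#E(F)[\tors]$ is at least $5$. Then $N=\ell^n$ or $2\ell^n$ for a prime $\ell\equiv 3\pmod 4$, the field $K$ is $\Q(\sqrt{-\ell})$, and $E(F)[\tors]$ is cyclic. If $\ell\equiv 7\pmod 8$, then $N$ is even.
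\end{lemma}

\begin{proof}
By the Weil pairing, $\det\rho$ is the cyclotomic character. So Theorem \ref{thm:cong}(2) gives $\Q(\zeta_N)\subset FK$. The degree of $FK$ is twice an odd number, so $4\nmid\varphi(N)$, and $N$ has the stated form. For the same reason $FK$ has only one quadratic subfield. Since $\sqrt{-\ell}\in\Q(\zeta_N)$, it follows that $K=\Q(\sqrt{-\ell})$. Since $\zeta_\ell\notin F$, the group $E(F)$ does not contain $E[\ell]$, and so $E(F)[\tors]$ is cyclic.

If $\ell\equiv 7\pmod 8$, then $\OO_{K,2}\cong\Z_2\times\Z_2$, and every unit of this ring has even trace. By Lemma \ref{lem:unit} and Theorem \ref{thm:cong}(1), every $\rho(\sigma)$ has even trace. The elements of order $3$ in $\GL_2(\F_2)\cong S_3$ have trace $1$. So the image of $\rho$ modulo $2$ has order at most $2$, and it fixes one of the three points of order $2$.
\end{proof}

Call $N$ \emph{eligible} if $N\ge 5$ and $N\in\{\ell^n,2\ell^n\}$ for a prime $\ell\equiv3\pmod 4$. To an eligible $N$ we attach
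\[
K=\Q(\sqrt{-\ell}),\qquad m=\lfloor n/2\rfloor,\qquad \theta=\ell^m\sqrt{-\ell}.
\]
Note that $\ell^n$ divides $\theta^2=-\ell^{2m+1}$. Put
\begin{equation}\label{eq:dN}
d_N=\frac{\kappa\,h_K\,(\ell-1)\,\ell^{\,n+m-1}}{w_K},
\qquad
\kappa=\begin{cases}3&\text{if $N$ is even and }\ell\equiv3\pmod 8,\\ 1&\text{otherwise,}\end{cases}
\end{equation}
and define
\[
U=\{u\in\Ohat^\times:\ \Tr u\equiv 2\text{ and }\Nm u\equiv 1\pmod N\}.
\]
These are local conditions, so $U=\prod_pU_p$, with $U_p=\OO_{K,p}^\times$ for $p\nmid N$.

\begin{lemma}\label{lem:index}
We have $U_\ell=1+\ell^n\Z_\ell+\theta\Z_\ell$, and $U_2=1+2\OO_{K,2}$ if $N$ is even. The set $U$ is an open subgroup of $\Ohat^\times$. Its class field $L_N$ has degree $d_N$ over $K$, and $d_N$ is odd.
\end{lemma}

\begin{proof}
For $x,y\in\Z_\ell$, the element $x+y\sqrt{-\ell}$ lies in $U_\ell$ exactly when $2x\equiv 2$ and $x^2+\ell y^2\equiv1\pmod{\ell^n}$. This means $x\equiv1\pmod{\ell^n}$ and $\ell^{n-1}\mid y^2$, and the latter condition is $\ell^m\mid y$. So $U_\ell$ is as stated. It is a group, because $\ell^n\mid\theta^2$ and $u^{-1}=\overline u/\Nm u$. It is the preimage of $\ell^{n-m}$ of the $(\ell-1)\ell^{2n-1}$ units of $\Ok/\ell^n\Ok$, so it is open of index $(\ell-1)\ell^{n+m-1}$.

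The ring $\Ok/2\Ok$ is $\F_4$ if $\ell\equiv3\pmod 8$ and $\F_2\times\F_2$ if $\ell\equiv7\pmod 8$. In both rings, $1$ is the only unit of trace $0$. So $U_2$ is as stated, and it has index $\kappa$.

A root of unity $\zeta\ne1$ in $K$ satisfies $0<2-\Tr\zeta\le4<N$. Hence $U\cap\Ok^\times=\{1\}$, and \eqref{eq:cft} gives $[L_N:K]=d_N$. This integer is odd, because $\ell-1\equiv w_K\equiv2\pmod4$ and because $h_K$ is odd by genus theory \cite[Proposition 3.11]{cox}.
\end{proof}

\begin{thm}\label{thm:least}
Let $N$ be eligible.
\begin{enumerate}
\item If $F$ has odd degree and $E_{/F}$ is a CM elliptic curve with $\#E(F)[\tors]=N$, then $L_N\subset FK$ and $d_N\mid[F:\Q]$.
\item Suppose that $N$ is even or $\ell\equiv3\pmod8$. Then $F=L_N\cap\R$ has degree $d_N$, and there is a CM elliptic curve $E_{/F}$ with $E(F)[\tors]\cong\Z/N\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:shape}, the CM field of $E$ is $K$. Let $\sigma\in\Aut(\C/FK)$. Theorem \ref{thm:cong}(2) says that the unit $u$ of Lemma \ref{lem:unit} lies in $U$, so $\sigma$ fixes $L_N$. Hence $L_N\subset FK$, and $d_N$ divides $[FK:K]=[F:\Q]$.

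\smallskip
(2) Put
\[
\Lambda=\Z\theta+\Z\,\frac{1+\theta}{2}=\Z+\ell^m\Ok,\qquad z=\frac{\theta}{N}.
\]
The first description of $\Lambda$ shows that $z$ has order $N$ in $K/\Lambda$. The second shows that $\Lambda$ is a ring, with $\Lambda_\ell=\Z_\ell+\theta\Z_\ell$ and $\Lambda_p=\OO_{K,p}$ for $p\ne\ell$. We claim that
\begin{equation}\label{eq:fix}
u\Lambda=\Lambda\quad\text{and}\quad uz=z\text{ in }K/\Lambda\qquad\text{for all }u\in U.
\end{equation}
The first equality holds because the group $U$ lies in the ring $\widehat\Lambda$, by Lemma \ref{lem:index}. The second says that $(u_p-1)z\in\Lambda_p$ for all $p$. For $p\nmid N$ this is clear. For $p=2$ and $N$ even, it holds because $u_2-1\in2\Lambda_2$ and $2z\in\Lambda_2$. For $p=\ell$, it holds because $\ell^nz$ and $\theta z$ both lie in $\Lambda_\ell$.

Let $(E,P)=(E_{b,c},(0,0))$ be the Tate normal form of $(\C/\Lambda,z)$. Any $\sigma\in\Aut(\C/L_N)$ acts on $K^{\ab}$ as $r(u)$ for some $u\in U$. So Theorem \ref{thm:CM} and \eqref{eq:fix} give $(E^\sigma,P^\sigma)\cong(E,P)$. If instead $\sigma$ is complex conjugation, then
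\[
(E^\sigma,P^\sigma)\cong(\C/\overline\Lambda,\overline z)=(\C/\Lambda,-z)\cong(E,P).
\]
By uniqueness of the normal form, all these automorphisms fix $b$ and $c$. Thus $E$ and $P$ are defined over $F=L_N\cap\R$.

The degree $[F:\Q]=[FK:K]$ divides $d_N$, so it is odd. The integer $N'=\#E(F)[\tors]$ is a multiple of $N$. By Lemma \ref{lem:shape}, it is eligible and $E(F)[\tors]$ is cyclic. Part (1) now gives
\[
d_{N'}\mid[F:\Q]\mid d_N.
\]
Suppose $N'>N$. Then either $N'$ is divisible by $\ell^{n+1}$, or $N'=2N$ with $N$ odd, in which case $\ell\equiv3\pmod8$ by hypothesis. In both cases \eqref{eq:dN} gives $d_{N'}>d_N$, a contradiction. So $N'=N$ and $[F:\Q]=d_N$.
\end{proof}

\begin{remark}
If $N=\ell^n$ with $n\ge2$, then $U$ can also be described by the conditions $u\equiv1\pmod{\ell^m}$ and $\Nm u\equiv1\pmod{\ell^n}$. So $L_N$ is obtained by adjoining $\zeta_{\ell^n}$ to the ray class field of $K$ modulo $\ell^m$. This is the field that appears in \cite[Corollary 2.8]{BP}.
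\end{remark}

\subsection{Proof of the Strong Odd Degree Theorem}
It remains to pass from the least degree to its odd multiples. We use the argument of \cite[Theorem 2.1]{BCS}, with Theorem \ref{thm:least} supplying the bound on torsion.

\begin{lemma}\label{lem:extend}
Let $E$ be a CM elliptic curve over a number field $F$ of odd degree, and let $k$ be an odd positive integer. There is an extension $F'/F$ of degree $k$ with $E(F')[\tors]=E(F)[\tors]$.
\end{lemma}

\begin{proof}
Since $d_N\ge\varphi(N)/6$, only finitely many eligible $N$ satisfy $d_N\mid k[F:\Q]$. By Lemma \ref{lem:shape} and Theorem \ref{thm:least}(1), there is therefore an $M\in\Z^+$ with $E(F')[\tors]\subset E[M]$ for every $F'/F$ of degree $k$. Choose a prime $p$ that is unramified in $H=F(E[M])$. Then $X^k-p$ is Eisenstein at a prime of $H$ above $p$, so it is irreducible over $H$. Hence $F'=F(p^{1/k})$ has degree $k$ over $F$, and $F'\cap H=F$. Every torsion point of $E(F')$ is defined over this intersection.
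\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are five abelian groups of order at most $4$, namely the trivial group, $\Z/2\Z$, $\Z/3\Z$, $\Z/4\Z$, and $\Z/2\Z\oplus\Z/2\Z$. They are the respective torsion subgroups over $\Q$ of the CM curves
\[
y^2=x^3+2,\quad y^2=x^3+x,\quad y^2=x^3+4,\quad y^2=x^3+4x,\quad y^2=x^3-x,
\]
as one checks with the Nagell--Lutz theorem (or see \cite[Theorems 5.2 and 5.3]{knapp}). By Lemma \ref{lem:extend}, they occur in every odd degree.

Now let $G$ be an abelian group of order $N\ge5$, and let $d$ be odd. If $G\in\T_{\CM}(d)$, then Lemma \ref{lem:shape} and Theorem \ref{thm:least}(1) show that
\begin{itemize}
\item $G$ is cyclic and $N$ is eligible,
\item $N$ is even or $\ell\equiv3\pmod8$, and
\item $d_N\mid d$.
\end{itemize}
Conversely, these conditions imply $G\in\T_{\CM}(d)$, by Theorem \ref{thm:least}(2) and Lemma \ref{lem:extend}.

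Finally, $n+m=\lfloor3n/2\rfloor$, while $w_K=2$ for $\ell>3$ and $w_K=6$ for $\ell=3$. So \eqref{eq:dN} gives $d_6=1$, and $d_N=\kappa\,g(\ell,n)$ for every other eligible $N$. This is the list in Theorem \ref{thm:main}.
\end{proof}

\end{document}
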